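\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Periodic invariant curves of outer length billiards]{A short construction of outer length billiards with periodic invariant curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bialy and Tabachnikov proved that, for each $n\ge 3$, there is a functional space of outer length billiard tables with an invariant curve made of $n$-periodic points. We give a short proof based on the finite-dimensional implicit function theorem. It shows that any nearly circular oval becomes such a table after a modification of one arc. We also give short proofs of their results on periods $3$ and $4$.
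\end{abstract}

\maketitle

\section{Introduction} \label{sect:int}

The outer length billiard is a map of the exterior of a plane oval whose periodic orbits are the circumscribed polygons of critical perimeter. It was introduced by Albers and Tabachnikov \cite{AT} and studied further in \cite{AET,BBF,BT}. We recall the definition in Section \ref{sect:law}.

A regular $n$-gon can be turned around a circle while remaining a periodic orbit, and its vertices sweep out an invariant curve. Bialy and Tabachnikov \cite[Theorem 2]{BT} proved that, for each $n\ge3$, a functional space of nearly circular tables also have invariant curves made of $n$-periodic points. Our purpose is to give a simpler proof of this theorem.

The proof in \cite{BT}, the only one known to us, adapts the sub-Riemannian method of \cite{BZ,GT}. One introduces a distribution on the space of polygons, computes its brackets, passes to a Hilbert manifold of horizontal paths, and checks by Hsu's criterion that the family of regular polygons is a regular point of the endpoint map.

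In Section \ref{sect:inv} we solve $n$ equations in $n$ unknowns instead. We keep $n-1$ sides of a polygon tangent to an arbitrary nearly circular oval, and move the remaining side so that the perimeter stays constant. The envelope of that side replaces an arc of the oval. The result, Theorem \ref{thm:main}, also identifies the functional parameter: it is the unmodified part of the oval.

The argument has several antecedents. Solving all the reflection equations but one is the standard reduction behind the subharmonic Melnikov potential, see \cite{PR}. Drawing a curve by keeping a length constant is the idea of the classical string construction. For centrally symmetric tables and $n=4$, one arc is recovered from another in \cite[Section 4]{BT}, by analogy with Radon curves. For Birkhoff billiards, Innami \cite{In} constructed non-elliptic tables with a full family of $3$-periodic orbits, and Kaloshin and Zhang \cite{KZ} corrected a given table, by a KAM iteration, to create a rational caustic of large period.

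Section \ref{sect:34}, which is independent of Section \ref{sect:inv}, treats the other theorems of \cite{BT}. In Theorem \ref{thm:34} we show that the points of periods $3$ and $4$ form null sets; in \cite{BT} they are shown to have empty interior. In Theorem \ref{thm:4} we deduce the description of the centrally symmetric tables for $n=4$, without Aubry--Mather theory.

\section{Reflection law, perimeter} \label{sect:law}

An oval is a $C^\infty$ closed convex curve of positive curvature. Put $\nu(\alpha)=(\cos\alpha,\sin\alpha)$. An oval $\g$ is described by its support function $p$, a smooth $2\pi$-periodic function with $\rho:=p+p''>0$. One has $\g=p\nu+p'\nu'$, and the tangent line at $\g(\alpha)$ is
$$
L(\alpha)=\{X: X\cdot\nu(\alpha)=p(\alpha)\}.
$$
Every exterior point is $L(a)\cap L(b)$ with $0<b-a<\pi$. We use $(a,b)$, up to a simultaneous shift by $2\pi$, as its coordinates.

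For $0<|b-a|<\pi$, let $R(a,b)$ be the radius of the circle that touches $\g$ externally at $\g(a)$ and touches $L(b)$ from the side containing $\g$. Its center is $\g(a)+R\nu(a)$, so $(\g(a)+R\nu(a))\cdot\nu(b)+R=p(b)$, that is,
\begin{equation} \label{eq:R}
R(a,b)=\frac{p(b)-p(a)\cos(b-a)-p'(a)\sin(b-a)}{1+\cos(b-a)}.
\end{equation}
By definition, the billiard map sends $(a,b)$ to $(b,c)$ when the same such circle at $\g(b)$ touches both $L(a)$ and $L(c)$. Thus the orbits are the sequences $(\alpha_i)$ with $0<\alpha_{i+1}-\alpha_i<\pi$ and
\begin{equation} \label{eq:law}
R(\alpha_i,\alpha_{i-1})=R(\alpha_i,\alpha_{i+1}).
\end{equation}

The following lemma is known \cite{AT,BT}; we include its proof.

\begin{lemma} \label{lm:per}
A convex $n$-gon with consecutive sides $X\cdot\nu(\alpha_i)=p_i$, where $\alpha_n=\alpha_0+2\pi$ and $p_n=p_0$, has perimeter
\begin{equation} \label{eq:per}
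\sum_{i=0}^{n-1}(p_i+p_{i+1})\tan\frac{\alpha_{i+1}-\alpha_i}{2}.
\end{equation}
A convex polygon circumscribed about $\g$ is a periodic orbit if and only if it is a critical point of the perimeter among circumscribed polygons.
\end{lemma}

\begin{proof}
Let $\omega=\alpha_{i+1}-\alpha_i$, and let $s,t$ be the signed distances to the common vertex of the sides $i$ and $i+1$ from the projections of the origin on these sides. Then $p_{i+1}=p_i\cos\omega+s\sin\omega$ and $p_i=p_{i+1}\cos\omega+t\sin\omega$. Hence $s+t=(p_i+p_{i+1})\tan\frac\omega2$, and summation gives \eqref{eq:per}.

Set $H(a,b)=(p(a)+p(b))\tan\frac{b-a}{2}$. Differentiating and comparing with \eqref{eq:R}, we get
$$
H_a=-R(a,b)-p(a),\qquad H_b=R(b,a)+p(b).
$$
So the derivative of the perimeter $\sum H(\alpha_j,\alpha_{j+1})$ with respect to $\alpha_i$ is $R(\alpha_i,\alpha_{i-1})-R(\alpha_i,\alpha_{i+1})$.
\end{proof}

\section{Periodic invariant curves and the free side of a polygon} \label{sect:inv}

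Fix $n\ge3$, put $\theta=2\pi/n$, and fix $\eps\in(0,\theta/4)$. The unit circle has support function $1$.

\begin{theorem} \label{thm:main}
To every smooth $2\pi$-periodic function $p$ that is sufficiently $C^2$-close to $1$ one can assign an oval with support function $\tilde p$ so that:
\begin{enumerate}
\item[(i)] $\tilde p=p$ on $[\theta+\eps,2\pi-\eps]$;
\item[(ii)] its outer length billiard has a smooth closed invariant curve, going around the table, all of whose points have period $n$;
\item[(iii)] for each $r\ge2$, if $p\to1$ in $C^r$, then $\tilde p\to1$ in $C^r$.
\end{enumerate}
\end{theorem}

By (i), these tables depend on an arbitrary small function on an interval, and distinct functions give distinct tables. This is the functional space of \cite[Theorem 2]{BT}.

The idea is that, along a family of polygons of constant perimeter, criticality with respect to $n-1$ sides implies criticality with respect to the last one. Accordingly, we release one side from the oval. Let
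$$
F(x,y,\alpha_1,\dots,\alpha_{n-1})
$$
be the perimeter \eqref{eq:per} with $(\alpha_0,p_0)=(x,y)$ and $p_i=p(\alpha_i)$ for $1\le i\le n-1$. Let $P=2n\tan(\pi/n)$. For a given $x$, consider the equations
\begin{equation} \label{eq:sys}
F=P,\qquad F_{\alpha_1}=\dots=F_{\alpha_{n-1}}=0
\end{equation}
in the unknowns $y,\alpha_1,\dots,\alpha_{n-1}$.

\begin{lemma} \label{lm:ift}
There is $\delta\in(0,\eps)$ such that, for all $p$ sufficiently $C^2$-close to $1$ and all $x\in\R$, system \eqref{eq:sys} has exactly one solution with
\begin{equation} \label{eq:box}
|y-1|<\delta,\qquad |\alpha_i-x-i\theta|<\delta.
\end{equation}
Denote it by $y=p^*(x)$, $\alpha_i=a_i(x)$. The functions $p^*(x)$ and $a_i(x)-x$ are smooth and $2\pi$-periodic, and along the solution
\begin{equation} \label{eq:last}
F_x+F_y\,(p^*)'(x)=0.
\end{equation}
If $p\to1$ in $C^r$, $r\ge2$, then $a_i(x)-x\to i\theta$ in $C^{r-1}$ and $p^*\to1$ in $C^r$.
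\end{lemma}

\begin{proof}
For $p=1$, the regular polygon $y=1$, $\alpha_i=x+i\theta$ is a solution. There, the gradient of $F$ with respect to the unknowns is $(2\tan\frac\pi n,0,\dots,0)$, and its Hessian with respect to $\alpha_1,\dots,\alpha_{n-1}$ is the positive definite form
$$
\frac12\tan''\Big(\frac\pi n\Big)\sum_{i=0}^{n-1}(z_{i+1}-z_i)^2,\qquad z_0=z_n=0.
$$
Hence the Jacobian matrix of \eqref{eq:sys} is block triangular and invertible.

The equations involve only $p$ and $p'$, so a $C^r$-small change of $p$ changes them by a $C^{r-1}$-small amount. Written in the unknowns $y$ and $\alpha_i-x$, they are $2\pi$-periodic in $x$. The implicit function theorem therefore applies uniformly in $x$. It gives existence, uniqueness, smoothness, periodicity, and the convergence of the solution in $C^{r-1}$.

Differentiating $F=P$ along the solution and using $F_{\alpha_i}=0$, we obtain \eqref{eq:last}. Thus $(p^*)'=-F_x/F_y$ also converges in $C^{r-1}$, and $p^*\to1$ in $C^r$.
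\end{proof}

Let $\Pi(x)$ be the polygon just found; its perimeter is $P$. Put $a_0(x)=x$ and $a_{i+n}=a_i+2\pi$. Equations \eqref{eq:sys} and \eqref{eq:last} say that all $n$ partial derivatives of $F(\alpha_0,p^*(\alpha_0),\alpha_1,\dots,\alpha_{n-1})$ vanish at $\Pi(x)$. By Lemma \ref{lm:per}, we have:

\medskip
\noindent $(*)$ {\it If the support function of an oval equals $p^*$ near $x$, and equals $p$ near $a_1(x),\dots,a_{n-1}(x)$, then $\Pi(x)$ is a periodic orbit for this oval.}
\medskip

It remains to splice $p^*$ into $p$ smoothly.

\begin{proof}[Proof of Theorem \ref{thm:main}]
First we arrange that $p=p^*$ near $0$. Fix a smooth cut-off function $\chi$ on $\R/2\pi{\mathbb Z}$, supported in $(-\eps,\eps)$ and equal to $1$ near $0$, and replace $p$ by $p+\chi\,(p^*-p)$. For $|x|<\eps$, the angles $\alpha_1,\dots,\alpha_{n-1}$ in \eqref{eq:box} lie in $(\eps,2\pi-\eps)$, so this replacement does not affect $p^*(x)$. The new function thus has the required property, and it is still close to $1$ by Lemma \ref{lm:ift}. From now on, $p$, $p^*$, $a_i$ and $\Pi$ refer to the new function.

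Let $x$ be near $0$. By $(*)$, $\Pi(x)$ is a periodic orbit of perimeter $P$ for the oval $p$. Relabel its sides cyclically, starting with $a_1(x)$. This gives a solution of \eqref{eq:sys} with $a_1(x)$ in place of $x$, and it satisfies \eqref{eq:box} when $p$ is close enough to $1$. By uniqueness,
\begin{equation} \label{eq:shift}
p^*(a_1(x))=p(a_1(x)),\qquad a_i(a_1(x))=a_{i+1}(x)\quad\text{for $x$ near }0.
\end{equation}
Put $c_i=a_i(0)$, so that $c_0=0$ and $c_n=2\pi$. Since $a_i'>0$, it follows from \eqref{eq:shift} that $p^*=p$ near $c_1$ as well, and that $a_i$ maps $[c_0,c_1]$ onto $[c_i,c_{i+1}]$. Define
$$
\tilde p=p^*\ \text{ on }[c_0,c_1],\qquad \tilde p=p\ \text{ on }[c_1,c_n].
$$
The two functions agree near both junctions, so $\tilde p$ is smooth and periodic. Lemma \ref{lm:ift} gives (iii), and in particular $\tilde p+\tilde p''>0$. Claim (i) holds because $c_1<\theta+\eps$.

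If $x\in[c_0,c_1]$, then $a_1(x),\dots,a_{n-1}(x)\in[c_1,c_n]$. By $(*)$, $\Pi(x)$ is an $n$-periodic orbit for the oval $\tilde p$. Its vertices $(a_i(x),a_{i+1}(x))$ trace $n$ arcs, which are graphs over the intervals $[c_i,c_{i+1}]$. By \eqref{eq:shift}, each arc is a smooth continuation of the previous one. Their union is the curve required in (ii).
\end{proof}

\begin{remark}
1. Suppose that $p=1$ near all multiples of $\theta$. Then $\Pi(x)$ is regular for $x$ near $0$, the cut-off may be omitted, and $\tilde p=p$ on $[\theta,2\pi]$. So $n-1$ of the $n$ arcs can be perturbed independently, in agreement with the count of $n-1$ functional parameters in \cite{BT}.

2. The construction misses no table of the kind considered there. Suppose that a nearly circular oval has a smooth family of nearly regular $n$-periodic orbits in which a side takes every direction. Their perimeter is constant by Lemma \ref{lm:per}, and a dilation makes it equal to $P$. Then $p^*=p$ by uniqueness, and so $\tilde p=p$.
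\end{remark}

\section{Periods three and four} \label{sect:34}

In this section $\g$ need not be close to a circle. The proof of Theorem 1 in \cite{BT} rests on the twist property of the billiard map and of its square. We use a finite version of that idea, which needs neither the second derivatives of a generating function nor the differential of the map.

\begin{lemma} \label{lm:mon}
For $0<b-a<\pi$, both $R(a,b)$ and $R(b,a)$ strictly increase when the interval $[a,b]$ is enlarged.
\end{lemma}

\begin{proof}
The numerator in \eqref{eq:R} is $(\g(b)-\g(a))\cdot\nu(b)$, and $\g'=\rho\nu'$. Hence
$$
R(a,b)=\int_a^b\rho(s)\,\frac{\sin(b-s)}{1+\cos(b-a)}\,ds.
$$
The fraction is positive and grows as $a$ decreases. It also grows with $b$, since its derivative has the sign of $\cos(b-s)+\cos(s-a)>0$. The claim about $R(b,a)$ follows by reflecting the oval in a line.
\end{proof}

\begin{theorem} \label{thm:34}
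Let $n=3$ or $4$. For each $a$, at most one point $(a,b)$ is $n$-periodic. Consequently, the set of $n$-periodic points has measure zero.
\end{theorem}

\begin{proof}
Suppose that $(\alpha_i)$ and $(\beta_i)$ are $n$-periodic orbits with $\alpha_0=\beta_0$ and $\alpha_1<\beta_1$. By \eqref{eq:law} and Lemma \ref{lm:mon},
$$
R(\beta_1,\beta_2)=R(\beta_1,\beta_0)>R(\alpha_1,\alpha_0)=R(\alpha_1,\alpha_2).
$$
So $[\beta_1,\beta_2]$ is not contained in $[\alpha_1,\alpha_2]$, that is, $\beta_2>\alpha_2$. Likewise,
$$
R(\beta_0,\beta_{-1})=R(\beta_0,\beta_1)>R(\alpha_0,\alpha_1)=R(\alpha_0,\alpha_{-1})
$$
gives $\beta_{-1}<\alpha_{-1}$, and the first argument, run backward, gives $\beta_{-2}<\alpha_{-2}$. Therefore $\beta_2-\beta_{2-n}>\alpha_2-\alpha_{2-n}$. This is impossible: both sides are positive multiples of $2\pi$ smaller than $n\pi\le4\pi$, so both equal $2\pi$.

The set of $n$-periodic points is closed, and the second claim follows from Fubini's theorem.
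\end{proof}

Finally, we recover the parameterization of \cite[Theorem 3]{BT}.

\begin{theorem} \label{thm:4}
Let $\g$ be an oval symmetric about the origin. It has a closed invariant curve that goes around it and consists of $4$-periodic points if and only if, after a dilation,
\begin{equation} \label{eq:par}
p\Big(x-\frac{\omega(x)}2\Big)=\frac{\sin\omega(x)-f(x)}2,\qquad \omega=\arccos\frac{f'}2,
\end{equation}
for a smooth function $f$ with $f(x+\frac\pi2)=-f(x)$, $|f'|<2$ and $|\omega'|<2$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:34}, such a curve is the graph $b=g(a)$ of a continuous function. The fourth iterate satisfies $g^4(a)=a+2\pi$, so $g$ is increasing. The central symmetry takes orbits to orbits, so $g(a+\pi)=g(a)+\pi$, again by Theorem \ref{thm:34}. Then $g^2-\pi$ is an increasing involution of $\R$, hence the identity. Thus the orbits are parallelograms $(a,b,a+\pi,b+\pi)$. With $\omega=b-a$, the law \eqref{eq:law} for a parallelogram reads
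\begin{equation} \label{eq:para}
-p'(a)=p'(b)=(p(a)+p(b))\cot\omega.
\end{equation}

At a solution of \eqref{eq:para}, the $b$-derivative of $p'(a)+(p(a)+p(b))\cot(b-a)$ equals $-p(a)-p(b)\neq0$. So $g$ is smooth, and $g'>0$ because $g^2(a)=a+\pi$. By Lemma \ref{lm:per}, the perimeter $4(p(a)+p(b))/\sin\omega$ is constant. After a dilation it equals $4$, and then
\begin{equation} \label{eq:norm}
p(a)+p(b)=\sin\omega,\qquad -p'(a)=p'(b)=\cos\omega.
\end{equation}
Take $x=(a+b)/2$ as the parameter and put $f=p(b)-p(a)$. Then $f'=2\cos\omega$, which gives \eqref{eq:par}. Since $a=x-\omega/2$ and $b=x+\omega/2$ have positive derivatives, $|\omega'|<2$. The step $(a,b)\mapsto(b,a+\pi)$ adds $\pi/2$ to $x$ and changes the sign of $f$.

Conversely, assume \eqref{eq:par} and put $a=x-\omega/2$, $b=x+\omega/2$. One has $a(x+\frac\pi2)=b(x)$ and $b(x+\frac\pi2)=a(x)+\pi$. Hence $2p(a)=\sin\omega-f$ and $2p(b)=\sin\omega+f$. Adding these identities and differentiating each of them gives \eqref{eq:norm}, and so \eqref{eq:para}. The points $(a(x),b(x))$ form the desired curve.
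\end{proof}

\begin{remark}
The right-hand side of the first equation in \eqref{eq:par} is $(\sqrt{4-f'^2}-2f)/4$. The formula printed in \cite{BT} has $f$ in place of $2f$. This appears to be a misprint, since $f$ is the difference of the two support numbers there as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AET} P. Albers, L. Edwards-Costa, S. Tabachnikov. {\it Outer length billiards on a large scale.} arXiv:2510.08370.

\bibitem{AT} P. Albers, S. Tabachnikov. {\it Monotone twist maps and Dowker-type theorems.} Pacific J. Math. {\bf 330} (2024), 1--24.

\bibitem{BBF} L. Baracco, O. Bernardi, C. Fierobe. {\it Starting the study of outer length billiards.} arXiv:2504.11915.

\bibitem{BZ} Yu. Baryshnikov, V. Zharnitsky. {\it Sub-Riemannian geometry and periodic orbits in classical billiards.} Math. Res. Lett. {\bf 13} (2006), 587--598.

\bibitem{BT} M. Bialy, S. Tabachnikov. {\it Remarks on the outer length billiards.} arXiv:2603.05998.

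\bibitem{GT} D. Genin, S. Tabachnikov. {\it On configuration spaces of plane polygons, sub-Riemannian geometry and periodic orbits of outer billiards.} arXiv:math/0604388.

\bibitem{In} N. Innami. {\it Convex curves whose points are vertices of billiard triangles.} Kodai Math. J. {\bf 11} (1988), 17--24.

\bibitem{KZ} V. Kaloshin, K. Zhang. {\it Density of convex billiards with rational caustics.} arXiv:1706.07968.

\bibitem{PR} S. Pinto-de-Carvalho, R. Ram\'{\i}rez-Ros. {\it Nonpersistence of resonant caustics in perturbed elliptic billiards.} arXiv:1108.5582.

\end{thebibliography}

\end{document}
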